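# Regularity and Penny-Shaped Asymptotics for Plane Cracks Growing by Paris' Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a plane crack in a three-dimensional elastic solid under uniform tension, whose front advances with speed equal to the $m$-th power of the stress intensity factor. Computations have long indicated that such cracks become circular. We prove this for every $m>0$ and every bounded open initial crack. After growing by a fixed factor the crack is a smooth Jordan domain, and at radius $R$ it differs from a disc by $O(R^{-m/2})$. This rate is optimal.

We also prove local well-posedness for $C^{1,\alpha}$ fronts, and global regularity when such a front is convex. The main ingredient is an a priori estimate for moving Lipschitz fronts, with no restriction on the Lipschitz constant.

## 1. Introduction

The slow growth of a plane crack in an infinite isotropic elastic body, loaded by a uniform tension normal to the crack, is described by the free boundary problem

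$$(-\Delta)^{1/2}u=1\ \text{ in }\Omega_t,\qquad u=0\ \text{ in }\mathbb R^2\setminus\Omega_t,\qquad V=K^m\ \text{ on }\Gamma_t=\partial\Omega_t. \tag{1.1}$$

After normalizing the physical constants, the quantities are as follows.

- $\Omega_t\subset\mathbb R^2$ is the crack, and $V$ is the outward normal velocity of its front $\Gamma_t$.
- $u=u_{\Omega_t}$ is the crack opening.
- $K(x)=\lim_{\Omega_t\ni z\to x}u(z)/\operatorname{dist}(z,\Gamma_t)^{1/2}$ is the stress intensity factor.
- $m>0$ is the exponent in the fatigue law of Paris and Erdogan [21].

For a disc of radius $R$ one has $u=\frac2\pi\sqrt{R^2-|x|^2}$. Hence discs, or *penny-shaped cracks*, solve (1.1) when

$$\dot R=k_0^mR^{m/2},\qquad k_0=2\sqrt2/\pi. \tag{1.2}$$

Their radius becomes infinite in finite time exactly when $m>2$.

The shape of a general solution has been studied by perturbation methods and by computation. Rice [23] found the first variation of $K$ with respect to the front, and Gao and Rice [16] used this approach to study the linear stability of the disc. Bower and Ortiz [8] turned the variation formula into a numerical scheme. In the computations of Lazarus [19], cracks of quite different initial shapes all became circular; see also the review [20]. Comparison theorems for $K$ are given by Goldstein and Entov [17], and propagation under the Irwin and Griffith criteria is analyzed in [3]. To our knowledge, neither the well-posedness of (1.1) nor convergence to a disc has been proved, even for nearly circular data.

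Mathematically, (1.1) is a Hele-Shaw problem for the half-Laplacian. For the classical Hele-Shaw problem, Choi, Jerison and Kim [11] proved regularity starting from Lipschitz fronts with a restricted Lipschitz constant. Abedin and Schwab [2] obtained $C^{1,\gamma}$ estimates for $C^{1,\mathrm{Dini}}$ graphs by nonlocal parabolic methods. For the half-Laplacian, De Silva and Savin [14] proved the regularity of Lipschitz free boundaries in the stationary problem $K\equiv1$. These results do not cover (1.1).

### 1.1 Main results

A one-parameter family of smooth Jordan domains is *regular* if the boundaries have parametrizations which, together with all their tangential derivatives, are $C^1$ in the parameter. A *classical solution* is a regular family with $V=K^m$. A classical solution on $(0,T)$ has initial datum $\Omega_0$ if $\bigcap_{t>0}\Omega_t=\overline{\Omega_0}$.

Different parts of a crack can merge, so we also need weak solutions. We use Perron's method, in the spirit of De Giorgi's barriers [5]. For a bounded open set $D$, let $u_D$ be the variational solution of the elliptic problem in (1.1). It increases with $D$.

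**Definition 1.1.** A *subsolution* is a nondecreasing family $(D_t)_{t\ge0}$ of nonempty bounded open sets, Lipschitz in $t$ for the Hausdorff distance, such that

$$\liminf_{h\downarrow0}\frac{\operatorname{dist}(x,D_{t-h})}{h}\le\Big(\limsup_{z\to x}\frac{u_{D_t}(z)}{|z-x|^{1/2}}\Big)^m\qquad\text{for all }t>0,\ x\in\partial D_t. \tag{1.3}$$

Given a nonempty bounded open set $\Omega_0$, a subsolution is *admissible* if $\overline{D_0}\subset\Omega_0$. The *weak solution* $\Omega_t$ is the union of $D_t$ over all admissible subsolutions. We put $T_*=\sup\{t:\Omega_t\text{ is bounded}\}$.

Thus $\Omega_t$ consists of the points that can be reached without exceeding the speed allowed by Paris' law.

**Theorem 1.2.** *Let $\Omega_0$ be a Jordan domain of class $C^{1,\alpha}$, $\alpha>0$. Then (1.1) has a unique maximal classical solution with this datum, defined on an interval $(0,T)$. It coincides there with the weak solution. If $T<T_*$, then no continuous vector field $X$ on $\mathbb R^2$ satisfies $X\cdot\nu\ge1$ on $\Gamma_t$ for all $t$ near $T$, where $\nu$ is the outer normal.*

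The main result is the following.

**Theorem 1.3.** *Let $m>0$, and let $\Omega_0\subset B_{R_0}$ be any nonempty open set. The weak solution has the following properties.*

*i) $\bigcup_{t<T_*}\Omega_t=\mathbb R^2$, and $T_*<\infty$ if and only if $m>2$.*

*ii) It is a classical solution on $(T_1,T_*)$, where $T_1=\inf\{t:\Omega_t\not\subset B_{5R_0}\}<T_*$.*

*iii) There are $x_*\in\mathbb R^2$, $A\in\mathbb C$, $\delta>0$ and a solution $R(t)$ of (1.2) such that, for $t$ near $T_*$, we have $\Gamma_t=\{x_*+r(t,\xi)e^{i\xi}\}$ with*

$$r(t,\xi)=R+R^{-m/2}\operatorname{Re}(Ae^{2i\xi})+O(R^{-m/2-\delta})\quad\text{in every }C^N_\xi,\ \text{ as }t\uparrow T_*. \tag{1.4}$$

*iv) There are smooth convex data for which $A\neq0$.*

For several classes of data no singularity occurs at all.

**Theorem 1.4.** *The weak solution is classical on all of $(0,T_*)$ in each of the following cases.*

*i) $\Omega_0$ is convex and of class $C^{1,\alpha}$.*

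*ii) $\Omega_0$ is convex and $m<2$.*

*iii) $\Omega_0$ is of class $C^{1,\alpha}$ and star-shaped with respect to a disc, and $m\le2$.*

The proof has three stages. First, for $C^{1,\alpha}$ fronts, (1.1) is a fully nonlinear parabolic equation of order one. We prove a Schauder-type estimate for it by freezing the coefficients at the point of evaluation, without spatial cutoffs, as Chen, Hu and Nguyen [10] do for quasilinear systems. We combine this with paralinearization and the frequency-localized maximum principle of [26].

Second, we pass from Lipschitz to $C^{1,\alpha}$ fronts. This is the main difficulty. On Lipschitz fronts $K$ has no uniform upper or lower bound, and the linearized equation has a rough, nonsymmetric kernel of critical order. We show that holomorphic vector fields give approximate solutions of the linearized equation. Together with the energy identity, this bounds the speed from above. The lower bound and the Hölder estimate use an infinitesimal form of Caffarelli's sup-convolution with variable radius [9] and a growth lemma modeled on Silvestre's [25].

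Third, Alexandrov reflection, as used by Chow and Gulliver [12], makes every front Lipschitz once it surrounds the convex hull of $\Omega_0$.

### 1.2 Organization of the article

Section 2 contains the Schauder-type estimate, and Section 3 treats Lipschitz fronts. Section 4 proves Theorems 1.2 and 1.4 and parts i), ii) of Theorem 1.3. Section 5 proves parts iii), iv). The potential theory that we quote, and the proofs of the kernel estimates, are in the Appendix.

## 2. Schauder-type estimate

### 2.1 Notations

- We identify $\mathbb R^2$ with $\mathbb C$. Thus $x\cdot y$ is the scalar product and $xy$ the complex product.
- For a smooth Jordan domain $\Omega$ with boundary $\Gamma$, we write $d=\operatorname{dist}(\cdot,\Gamma)$, $\tau=i\nu$ and $W=\int u_\Omega$. Integrals over $\Gamma$ are with respect to arc length.
- $G$ is the Green function of $(-\Delta)^{1/2}$ in $\Omega$. The function $\widetilde G(z,y)=G(z,y)/\sqrt{d(z)d(y)}$ extends continuously to distinct points of $\overline\Omega$.
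- On $\mathbb T=\mathbb R/2\pi\mathbb Z$, we put $\Lambda=|\partial_\xi|$ and $\|f\|_\beta=\sup_{k\ge0}2^{k\beta}\|\Delta_kf\|_\infty$, where $\Delta_k$ are the Littlewood–Paley blocks. For noninteger $\beta$ this is equivalent to the $C^\beta$ norm.
- We always take $\alpha<1/2$. The letter $\gamma$ denotes a small positive exponent, which may decrease from line to line. Constants may depend on $m$.

### 2.2 Reformulation

Define the positive kernel

$$P(z,y)=\frac\pi4\,K(y)\,\frac{\sqrt{d(z)}}{u(z)}\,\widetilde G(z,y),\qquad y\in\Gamma,\quad z\in\overline\Omega\setminus\{y\}. \tag{2.1}$$

The next two lemmas are proved in the Appendix. The second contains Hadamard's formula (compare [15]) and Rice's formula [23].

**Lemma 2.1.** *With constants depending only on the diameter and the $C^{1,\alpha}$ character of $\Omega$,*

$$P(z,y)=\frac{1+O(|z-y|^\gamma)}{2\pi|z-y|^2}. \tag{2.2}$$

*For a disc the error term vanishes.*

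**Lemma 2.2.** *Let $Y$ be the velocity of the parametrization of a regular family, and let a dot denote the derivative in the parameter. For fixed $z\in\Omega$,*

$$\frac{\dot u(z)}{u(z)}=\int_\Gamma P(z,y)\,Y\cdot\nu\,dy,\qquad \dot W=\frac\pi4\int_\Gamma K^2\,Y\cdot\nu\,dy. \tag{2.3}$$

*At a point $x\in\Gamma$ moving with the parametrization,*

$$\frac{\dot K}{K}=\mathcal RY(x):=\mathrm{p.v.}\!\int_\Gamma P(x,y)\,\big(Y(y)-Y(x)\big)\cdot\nu(y)\,dy. \tag{2.4}$$

Applying (2.4) to similarities and to reparametrizations gives

$$\mathcal R(\omega y+b)=\tfrac12\operatorname{Re}\omega\quad(\omega,b\in\mathbb C),\qquad \mathcal R(v\tau)=v\,\partial_\tau\log K. \tag{2.5}$$

A *chart* is a smooth diffeomorphism $\Phi(\xi,h)$ of $\mathbb T\times I$ onto an annular region, where $I$ is an open interval and $\Phi_h$ points outward. Every $C^{1,\alpha}$ Jordan curve has the form $x_f(\xi)=\Phi(\xi,f(\xi))$ in some chart. For such fronts, (1.1) becomes

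$$f_t=F[f]:=\sigma(\xi,f,f_\xi)\,K^m,\qquad \sigma=1/(\Phi_h\cdot\nu), \tag{2.6}$$

where $\sigma$ is a smooth positive function of its arguments.

Fix a compact interval $I'\subset I$ and $M>0$. Let $\mathcal B$ be the convex set of all $f:\mathbb T\to I'$ with $\|f\|_{1+\alpha}\le M$. For smooth $f\in\mathcal B$ put

$$a_f=\frac{mK^m}{2|x_f'|},\qquad b_f=K^m\,\frac{\partial\sigma}{\partial f_\xi}.$$

By (A1) in the Appendix, $F[f]$, $a_f$ and $b_f$ are bounded in $C^\alpha$, and $F[f],a_f\ge c>0$.

**Lemma 2.3.** *For smooth $f\in\mathcal B$ and smooth $w$,*

$$\|F'[f]w+a_f\Lambda w-b_fw_\xi\|_\infty\le C\|w\|_{C^{1-\gamma}}. \tag{2.7}$$

**Proof.** By (2.4), $F'[f]w=b_fw_\xi+mF[f]\,\mathcal R(w\Phi_h)+O(\|w\|_\infty)$. At a point $\xi_0$ write

$$(w\Phi_h)(\xi)-(w\Phi_h)(\xi_0)=(w(\xi)-w(\xi_0))\Phi_h(\xi)+w(\xi_0)(\Phi_h(\xi)-\Phi_h(\xi_0)).$$

By (2.2), the last term contributes $O(\|w\|_\infty)$, since its linear part cancels in the principal value. In the first term, $w(\xi)-w(\xi_0)$ is integrated against

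$$\frac{(\Phi_h\cdot\nu/|x_f'|)(\xi_0)+O(|\xi-\xi_0|^\gamma)}{2\pi|\xi-\xi_0|^2}\,d\xi.$$

Since $\Lambda w(\xi_0)=\frac1\pi\,\mathrm{p.v.}\int_{\mathbb R}\frac{w(\xi_0)-w(\xi)}{|\xi-\xi_0|^2}d\xi$, we obtain (2.7) after halving $\gamma$. ∎

Consequently $F$, $K$, $a_f$ and $b_f$ are Lipschitz functions of $f$ from $C^{1,\alpha/2}$ to $C^0$. We extend them by continuity to all of $\mathcal B$.

### 2.3 The estimate and local existence

**Proposition 2.4.** *Let $0\le\varepsilon\le1$ and $T\le1$, and let $f:[0,T]\to\mathcal B$ solve $f_t=F[f]+\varepsilon f_{\xi\xi}$. For $\beta\ge1+\alpha$ put $N_\beta=1+\sup_t\|f(t)\|_\beta$. Then*

$$\|f(t)\|_\beta\le\|f(0)\|_\beta+Ct^\gamma N_\beta, \tag{2.8}$$

$$\|f(t)\|_{\beta+\gamma}\le\min\big\{Ct^{-\gamma}N_\beta,\ \|f(0)\|_{\beta+\gamma}+CN_\beta\big\}. \tag{2.9}$$

*Here $\gamma$ is independent of $\beta$ and $\varepsilon$, and $C$ is independent of $\varepsilon$.*

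By iteration, all derivatives of $f$ are bounded for positive times, and up to $t=0$ if $f(0)$ is smooth.

**Proof.** **Step 1: The equation for one block.** We claim that for $f\in\mathcal B$,

$$\|\Delta_kF[f]+a_f\Lambda\Delta_kf-b_f\Delta_kf_\xi\|_\infty\le C(1+\|f\|_\beta)\,2^{-k(\beta-1+\gamma)}. \tag{2.10}$$

By mollification we may assume that $f$ is smooth. We may also assume that $k$ is large. Let $j=\lfloor(1-\theta)k\rfloor$ with $\theta>0$ small, and put $f_j=\sum_{i\le j}\Delta_if$ and $w=f-f_j$. The segment from $f_j$ to $f$ lies in a fixed enlargement of $\mathcal B$. Along it, the coefficients differ from $a_f,b_f$ by $O(2^{-j\alpha/2})$. Integrating (2.7) gives

$$\|F[f]-F[f_j]+a_f\Lambda w-b_fw_\xi\|_\infty\le C\|f\|_\beta\,2^{-j(\beta-1+\gamma)}.$$

We apply $\Delta_k$ and note that $\Delta_kw=\Delta_kf$. Commuting $\Delta_k$ with $a_f$ and $b_f$ costs at most $C2^{-k\alpha}\|f\|_\beta2^{-j(\beta-1)}$.

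It remains to bound $\Delta_kF[f_j]$. After dilation by $2^j$, the front of $f_j$ is uniformly smooth on unit balls. The function $2^{j/2}u(2^{-j}\cdot)$ is at most $C\sqrt d$ in the dilated domain, and its half-Laplacian there is $2^{-j/2}$. Hence (A1) gives $\|\partial_\xi^NF[f_j]\|_\infty\le C_N2^{jN}$, and so $\|\Delta_kF[f_j]\|_\infty\le C_N2^{-\theta kN}$. Taking $\theta$ small and then $N$ large, in terms of $\beta$, proves (2.10) with $\gamma$ halved.

**Step 2: Freezing at the maximum point.** Let $k\ge1$ and $y_k=\|\Delta_kf\|_\infty$. Choose $\xi_0$ and a sign so that $g=\pm\Delta_kf$ satisfies $g(\xi_0)=y_k$. Then $g_\xi(\xi_0)=0$ and $g_{\xi\xi}(\xi_0)\le0$. The function $g$ has a primitive bounded by $C2^{-k}y_k$. Therefore, as in [13],

$$\pi\Lambda g(\xi_0)\ge L^{-2}\int_{-L}^L\big(g(\xi_0)-g(\xi_0+\zeta)\big)d\zeta\ge L^{-2}(2L-C2^{-k})y_k\ge c2^ky_k$$

when $L$ is a large multiple of $2^{-k}$. Evaluating (2.10) at $\xi_0$ yields, for a.e. $t$,

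$$y_k'\le-c2^ky_k+CN_\beta2^{-k(\beta-1+\gamma)}.$$

For $k=0$ this inequality is immediate. Thus

$$y_k(t)\le e^{-c2^kt}y_k(0)+CN_\beta(1-e^{-c2^kt})2^{-k(\beta+\gamma)},$$

which implies (2.8) and (2.9). ∎

**Corollary 2.5.** *For each $f_0\in\mathcal B$, equation (2.6) has a solution on an interval $[0,T_0]$ with $T_0=T_0(\Phi,\mathcal B)>0$. It satisfies $c\le f_t\le C$ and defines a classical solution for $t>0$.*

**Proof.** Take a strictly larger class $\mathcal B'$. For $\varepsilon>0$, the operator $e^{\varepsilon t\partial_\xi^2}$ maps $C^0$ to $C^{1,\alpha}$ with norm integrable at $t=0$. The contraction principle therefore solves $f_t=F[f]+\varepsilon f_{\xi\xi}$ for as long as $f$ stays strictly inside $\mathcal B'$. By (2.8) and the bound $|F|\le C$, this holds for a time independent of $\varepsilon$. By (2.9) we can pass to the limit $\varepsilon\to0$ along a subsequence. For $t>0$ the limit $f$ is smooth in $\xi$, and $F[f]$ is continuous in $t$ with values in each $C^N$, by (A1) and interpolation. ∎

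## 3. Regularity of Lipschitz fronts

Fix a compact set $S$ and a function $X$ holomorphic near $S$. In this section we consider smooth Jordan curves satisfying

$$\Gamma\subset S,\qquad X\cdot\nu\ge1\ \text{ on }\Gamma. \tag{T}$$

Constants may depend on $S$ and $X$. If $x_0\in\Gamma$ and $e_0=X(x_0)/|X(x_0)|$, then $e_0\cdot\nu\ge c_0>0$ in $B_{r_0}(x_0)$ on every curve satisfying (T), with uniform $c_0,r_0$. Each segment in this ball parallel to $e_0$ meets the curve at most once. Hence the enclosed domains have a uniform Lipschitz character.

**Proposition 3.1.** *Let $(\Omega_t)_{0\le t\le T}$ be a classical solution whose fronts satisfy (T). Suppose that $\operatorname{dist}(\Gamma_{t_1},\Omega_0)\ge\delta$ for some $t_1\ge\delta>0$. Then*

$$C^{-1}\le V\le C\quad(t\ge t_1),\qquad \|\nu\|_{C^\alpha(\Gamma_t)}\le C\quad(t\ge t_1+\delta),$$

*where $C$ and $\alpha>0$ depend only on $m,S,X,\delta$.*

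### 3.1 The linearized equation

The following lemma is proved in the Appendix.

**Lemma 3.2.** *Assume (T), and let $x\in\Gamma$, $r>0$, $\omega\in\mathbb C$. Then*

$$\int_\Gamma K^2\approx1,\qquad P(x,y)\ge cK(y)^2,\qquad P(x,y)\le C_rK(y)^2\ \text{ if }|x-y|\ge r, \tag{3.1}$$

$$\int_{|y-x|>r}P(x,y)\,dy\le\frac Cr,\qquad \int_{|y-x|<r}P(x,y)|x-y|^2dy\le Cr, \tag{3.2}$$

$$\Big|\int_{|y-x|>r}P(x,y)\,\big(\omega(y-x)\big)\cdot\nu(y)\,dy\Big|\le C|\omega|. \tag{3.3}$$

*For small $r$, the first integral in (3.2) is at least $c/r$. If $K\approx1$ on $\Gamma$, then $P(x,y)\approx|x-y|^{-2}$.*

Along a classical solution, let $\partial_t$ denote the derivative along normal trajectories. For functions $v$ on the fronts, put

$$\mathcal Lv=V^{-1}\partial_tv-m\,\mathcal R(v\nu).$$

From (2.4), (2.5) and $\partial_t\nu=-(\partial_\tau V)\tau$ we obtain, for every smooth time-independent vector field $Y$,

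$$\mathcal LV=0,\qquad \mathcal L(Y\cdot\nu)=(DY\,\nu)\cdot\nu-m\,\mathcal RY.$$

Since $X(y)=X(x)+X'(x)(y-x)+O(|y-x|^2)$, formulas (2.5) and (3.2) give

$$\mathcal L(e\cdot\nu)=0\quad(e\in\mathbb R^2),\qquad |\mathcal L(X\cdot\nu)|\le C. \tag{3.4}$$

At a point $x$ where $\psi=0$ and $\partial_t\psi\le0$, the definition of $\mathcal L$ gives

$$m\ \mathrm{p.v.}\!\int P(x,y)\psi(y)\,dy\le-\mathcal L\psi(x). \tag{3.5}$$

The barriers will be squares of smooth functions in the plane.

**Lemma 3.3.** *Let $\varphi=\chi^2$ with $\chi$ smooth on $\mathbb R^2$, and put $\kappa=\|\nabla\chi\|_\infty^2+\|D^2\varphi\|_\infty$. For $x\in\Gamma_t$ and $\varrho>0$,*

$$\mathcal L\varphi(x)\le C\Big(\kappa\varrho+\frac{\varphi(x)}\varrho+|\nabla\varphi(x)|\Big)-m\int_{|y-x|>\varrho}P(x,y)\varphi(y)\,dy. \tag{3.6}$$

**Proof.** Put $h=y-x$ and $Z(y)=\nu(x)\big(\varphi(x)+\overline{\nabla\varphi(x)}\,h\big)$. With $\zeta=\overline{\nabla\chi(x)}\,h$,

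$$|Z(y)|=|(\chi(x)+\zeta)^2-\zeta^2|\le\varphi(x)+\nabla\varphi(x)\cdot h+2|\zeta|^2\le\varphi(y)+C\kappa|h|^2.$$

By (2.5),

$$\mathcal R(\varphi\nu)(x)=\tfrac12\partial_\nu\varphi(x)+\int P(x,y)(\varphi-Z\cdot\nu)(y)\,dy.$$

For $|h|<\varrho$ we use $\varphi-Z\cdot\nu\ge-C\kappa|h|^2$ and (3.2). For $|h|>\varrho$ we bound the integral of $P\,Z\cdot\nu$ by (3.2) and (3.3). Finally, $V^{-1}\partial_t\varphi=\partial_\nu\varphi$. ∎

### 3.2 Proof of Proposition 3.1

**Step 1: Upper bound for the speed.** Let $p=X\cdot\nu\in[1,C]$ and $w(t)=\max_{\Gamma_t}V/p$. For a.e. $t$, at a maximum point $x$,

$$w'=\frac{\partial_tV-w\,\partial_tp}{p}=-w\Big(m\int P(x,y)(wp-V)(y)\,dy+w\,\mathcal Lp\Big).$$

The integrand is nonnegative. Keeping only $|y-x|>r$, Lemma 3.2 and (2.3) show that the integral is at least

$$\frac{cw}r-C_r\int K^2V=\frac{cw}r-C_r'\,\dot W.$$

By (3.4), a small fixed $r$ gives $w'\le-w^2+C\dot Ww$. Hence $(e^{CW}/w)'\ge1$. Since $0\le W\le C$, we conclude that $V\le C/t$.

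**Step 2: Lower bound for the speed.** Choose $0\le\chi\le1$ with $\chi=0$ on $\Omega_0$, $\chi=1$ at distance at least $\delta$ from $\Omega_0$, and $\|\chi\|_{C^2}\le C$. Let $\varphi=\chi^2$. The function $V-\varepsilon\varphi$ is positive at $t=0$. At a first zero, (3.1), (3.5) and (3.6) with $\varrho=1$ would give

$$\int K^2(V-\varepsilon\varphi)\le C\varepsilon,\qquad\text{hence}\qquad\int K^{2+m}\le C\varepsilon.$$

For small $\varepsilon$ this contradicts $\int K^2\ge c$, by Hölder's inequality. Thus $V\ge\varepsilon$ for $t\ge t_1$.

For these times we now have $M^{-1}\le V\le M$ for some $M\geq1$, and $P(x,y)\approx|x-y|^{-2}$.

**Step 3: A growth lemma.** Fix $t_0\ge t_1+\delta$ and $x_0\in\Gamma_{t_0}$. Take $e_0,c_0,r_0$ as above, with $r_0\le\min\{\delta,1\}$. In Steps 3 and 4, balls are centered at $x_0$. Put

$$Q_r=\{(t,y):\ t_0-r/(8M)\le t\le t_0,\ \ y\in\Gamma_t\cap B_r\}.$$

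Every front in this time interval meets $\overline{B_{r/8}}$.

We claim that some $\eta\in(0,1/4)$ has the following property. Let $r\le\min\{\eta,r_0\}$, and let $v=e\cdot\nu$ with $e\in\mathbb R^2$. Suppose that

$$0\le v\le e_0\cdot\nu\ \text{ in }Q_r,\qquad\iint_{Q_r}v\ge\frac12\iint_{Q_r}e_0\cdot\nu,\qquad r\int_{\Gamma_t\setminus B_r}\frac{v_-(y)\,dy}{|y-x_0|^2}\le\eta, \tag{3.7}$$

the last for all times of $Q_r$. Then $v\ge\eta$ in $Q_{\eta r}$.

Let $\chi$ be a standard cutoff, equal to $1$ on $B_{r/4}$ and supported in $B_{r/2}$, and let $\varphi=\chi^2$. Where $\chi(x)>0$, apply (3.6) with $\varrho=r\chi(x)/32$. The part of $\Gamma_t\cap B_{r/4}$ with $|y-x|>\varrho$ has length at least $r/16$. Therefore

$$r\mathcal L\varphi\le C\chi-c\le C_1\varphi-c_1. \tag{3.8}$$

Put $\mu(t)=r^{-1}\int_{\Gamma_t\cap B_r}v$. Let $q\ge0$ solve $rq'=c_2\mu-C_2q$, with $q=0$ at the initial time of $Q_r$. For $0<\varepsilon\le1$ consider

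$$\psi=v+\varepsilon\,e_0\cdot\nu-q(t)\varphi.$$

Suppose that $\psi$ has a first zero $(t,x)$ in $Q_r$. There $\varphi>0$ and $q\ge c_0\varepsilon$. Let $J=mr\int_{\Gamma_t\cap B_r}P(x,y)\psi\,dy$. Since $\psi\ge0$ in $B_r$, we have $J\ge0$ and $\mu\le C_3(J+q)$.

Outside $B_r$, the same integral is at least $-C\eta$. This follows from (3.7), from $r\le\eta$, and from the fact that $e_0\cdot\nu$ can be negative only outside $B_{r_0}$. Now (3.4), (3.5) and (3.8) give

$$J-C\eta\le\frac\varphi V\big(c_2C_3(J+q)-C_2q\big)+C_1q\varphi-c_1q.$$

Choose $c_2=1/(MC_3)$ and $C_2=c_2C_3+MC_1$. We obtain $c_0c_1\varepsilon\le c_1q\le C\eta$. This is false for $\varepsilon=C_4\eta$ with $C_4$ large. Hence $v\ge q(t)-C_4\eta$ in $B_{r/4}$.

By (3.7), $\mu\le C$ and $\int\mu\,dt\ge cr$. For small $\eta$, it follows that $q\ge c$ at the times of $Q_{\eta r}$. This proves the claim.

**Step 4: Iteration.** Let $e_1=ie_0$ and $g=(e_1\cdot\nu)/(e_0\cdot\nu)$, so that $|g|\le1/c_0$ in $Q_{r_0}$. Put $r_j=\eta^jr_0$ and $L_j=4c_0^{-1}(1-\theta)^j$, with $0<\theta\le\eta$. We construct nested intervals $[a_j,b_j]$ of length $L_j$ that contain $g(Q_{r_j})$.

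For $j\le j_0$ take the intervals centered at $0$; this works if $(1-\theta)^{j_0}\ge1/2$. Given the intervals up to some $j\ge j_0$, set

$$v^-=(e_1-a_je_0)\cdot\nu/L_j,\qquad v^+=(b_je_0-e_1)\cdot\nu/L_j.$$

These functions are nonnegative in $Q_{r_j}$ and their sum is $e_0\cdot\nu$. So one of them satisfies the first two conditions in (3.7). In $Q_{r_{j-k}}$ both are at least $1-(1-\theta)^{-k}$, and everywhere $|v^\pm|\le C(1-\theta)^{-j}$. The last quantity in (3.7) is therefore at most

$$C\sum_{k\ge1}\eta^{k-1}\big((1-\theta)^{-k}-1\big)+C(2\eta)^{j_0}.$$

This is at most $\eta$ if we take $j_0$ large and then $\theta$ small. Step 3 shows that one of $v^\pm$ is at least $\theta\,e_0\cdot\nu$ in $Q_{r_{j+1}}$, which provides the next interval.

Thus $|g(t_0,y)-g(t_0,x_0)|\le C|y-x_0|^\alpha$ with $\eta^\alpha=1-\theta$. ∎

## 4. Weak solutions and global regularity

### 4.1 Comparison and reflection

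For a closed half-plane $H$, let $\Pi_H$ be the identity on $H$ and the reflection across $\partial H$ outside $H$. A set $D$ is *$H$-polarized* if $\Pi_HD\subset D$.

**Lemma 4.1.** *Let $\Omega_t$ be the weak solution with datum $\Omega_0$.*

*i) Each compact subset of $\Omega_t$ lies in $D_t$ for a single admissible $D$. Every admissible $D$ satisfies $\overline{D_t}\subset\Omega_t$.*

*ii) Let $(E_t)_{0\le t<b}$ be a classical solution and $D$ a subsolution. If $D_a\subset E_0$, then $D_{a+t}\subset E_t$. The same holds with $\Omega$ in place of $D$.*

*iii) If $E$ is a subsolution or a classical solution with $\overline{E_0}\subset\Omega_a$, then $E_t\subset\Omega_{a+t}$.*

*iv) If $\overline{\Omega_0}\subset\Omega_a$, then $\overline{\Omega_t}\subset\Omega_{a+t}$.*

*v) If $\Omega_0$ is $H$-polarized, then so is $\Omega_t$.*

**Proof.** i) Finite unions of subsolutions are subsolutions, because $u_D$ increases with $D$. Small translates of an admissible subsolution are admissible.

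ii) Take $a=0$ and put $\widetilde E_t=E_{\varepsilon+(1+\varepsilon)t}$, so that $\overline{D_0}\subset\widetilde E_0$. At a first contact time, $D_t\subset\widetilde E_t$ and there is a point $x\in\partial D_t\cap\partial\widetilde E_t$. The left side of (1.3) is then at least $(1+\varepsilon)K_{\widetilde E_t}(x)^m$, while the right side is at most $K_{\widetilde E_t}(x)^m$. So there is no contact, and we let $\varepsilon\to0$.

iii) A classical solution, stopped at any time, is a subsolution. By i), $E_0\subset D_a$ for an admissible $D$. The family equal to $D_t$ for $t\le a$ and to $D_a\cup E_{t-a}$ for $t>a$ is admissible.

iv) Apply iii) to the translates of all admissible subsolutions by vectors of length less than $\operatorname{dist}(\Omega_0,\Omega_a^c)$.

v) Let $D$ be admissible, write $\Pi=\Pi_H$, and put $\widetilde D_t=D_t\cup\Pi D_t$. This set is open and $H$-polarized. Two-point polarization of nonnegative functions preserves the integral and does not increase the $\dot H^{1/2}$ norm [4]. It also preserves the property of being supported in $\widetilde D_t$. Uniqueness of the variational solution therefore gives

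$$u_{\widetilde D_t}(\Pi z)\ge u_{\widetilde D_t}(z)\ge u_{D_t}(z).$$

Every point of $\partial\widetilde D_t$ has the form $x$ or $\Pi x$ with $x\in\partial D_t$. Since $\Pi$ is 1-Lipschitz, (1.3) for $D$ at $x$ implies (1.3) for $\widetilde D$ at that point. Hence $\widetilde D$ is admissible. ∎

### 4.2 Proof of Theorem 1.2

Existence is Corollary 2.5. Write $\partial\Omega_0$ as the graph of $f_0$ in a chart. The solutions starting from $f_0-\varepsilon$ cover $\overline{\Omega_0}$ within time $C\varepsilon$. They are admissible, so

$$\overline{\Omega_0}\subset\Omega_t\qquad\text{for all }t>0. \tag{4.1}$$

Let $E$ be any classical solution with datum $\Omega_0$. Lemma 4.1 ii) gives $\Omega_t\subset E_{t+\varepsilon}$. By (4.1), $\overline{E_{\varepsilon'}}\subset\Omega_\varepsilon$ for small $\varepsilon'$, so Lemma 4.1 iii) gives $E_t\subset\Omega_{t+\varepsilon}$. Hence $E_t=\Omega_t$, which also proves uniqueness.

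Suppose that $T<T_*$ and that a continuous field $X$ as in the statement exists. The fronts are then uniformly Lipschitz and move monotonically. They converge to a compact set $\Gamma_T$ which is locally a Lipschitz graph, and thus has zero area. By the Hartogs–Rosenthal theorem, $2X$ is a uniform limit on $\Gamma_T$ of rational functions with poles off $\Gamma_T$. So (T) holds for $t$ near $T$.

By Proposition 3.1, the fronts are bounded in $C^{1,\alpha}$ as $t\uparrow T$. They belong to a fixed class $\mathcal B$ in a chart around $\Gamma_T$. Corollary 2.5 then extends the solution beyond $T$, a contradiction. ∎

### 4.3 Fronts surrounding the convex hull

Let $\mathcal C\subset\overline{B_{R_0}}$ be the closed convex hull of $\Omega_0$. Call a set *adapted* if it is $H$-polarized for every $H\supset\mathcal C$. By Lemma 4.1 v), each $\Omega_t$ is adapted.

Let $\Psi$ map $\mathbb C\setminus\mathcal C$ conformally onto $\{|\zeta|>1\}$, fixing $\infty$. We use the chart $\Phi(\xi,h)=\Psi^{-1}(e^{h+i\xi})$, $h>0$. Its field $\Phi_h$ is the holomorphic function $X=\Psi/\Psi'$.

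**Lemma 4.2.** *Let $D$ be an adapted open set.*

*i) If $x\in D$ and $|y|\le|x|-2R_0$, then $y\in D$.*

*ii) Suppose also that $D$ is bounded and smooth, and that $\mathcal C\subset D$. At each $x\in\partial D$ we have $\nu(x)=(x-a)/|x-a|$ for some $a\in\mathcal C$. The boundary $\partial D$ is a graph in the chart $\Phi$. If it lies in a compact set $S\subset\mathbb C\setminus\mathcal C$, then $X\cdot\nu\ge c(S)>0$.*

**Proof.** i) The half-plane $H=\{z:|z-y|\le|z-x|\}$ contains $\overline{B_{R_0}}$, and $\Pi_Hx=y$.

ii) Suppose that $e\cdot(x-a)>0$ for all $a\in\mathcal C$. The half-plane $\{z:e\cdot z\le e\cdot x\}$ contains $\mathcal C$, so $x+se\in D$ implies $x-se\in D$ for $s>0$. Hence $e\cdot\nu(x)\ge0$. By duality, $\nu(x)$ lies in the cone generated by $x-\mathcal C$.

Since $\mathcal C$ is convex, so are the level curves of $|\Psi|$ [22, Chapter 2]. They enclose $\mathcal C$, and $X$ points along their outer normal. Thus $X(x)\cdot(x-a)>0$ for $x\notin\mathcal C$ and $a\in\mathcal C$, and the lower bound follows by compactness. Each trajectory of $X$ runs from $\mathcal C$ to infinity and can cross $\partial D$ only outward. So it crosses exactly once. ∎

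**Proposition 4.3.** *Let $s<s'<T_*$. If $\mathcal C\subset\Omega_s$ and $\overline{\Omega_s}\subset\Omega_{s'}$, then the weak solution is classical on $(s',T_*)$.*

**Proof.** **Step 1: Construction of an approximating sequence.** Let $U_j=\{x:\operatorname{dist}(x,\Omega_s^c)>2/j\}$. This set is adapted. Indeed, if a closed ball centered at $z$ lies in an $H$-polarized set, so does the equal ball centered at $\Pi_Hz$.

Let $\eta_j$ be a radially nonincreasing mollifier supported in $B_{1/j}$, and put $g_j=\mathbf 1_{U_j}*\eta_j$. Pairing mirror points in the convolution shows that $g_j\circ\Pi_H\ge g_j$ for $H\supset\mathcal C$. For a regular value $c_j\in(0,1)$, the set $E^j_s=\{g_j>c_j\}$ is therefore smooth and adapted. Its closure lies in $\Omega_s$, and it contains any given compact subset of $\Omega_s$ for large $j$. By Lemma 4.2 it is a Jordan domain for large $j$.

Let $E^j_t$, $t\ge s$, be the classical solution starting from $E^j_s$. By Theorem 1.2 and Lemma 4.1, it is adapted and contained in $\Omega_t$.

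**Step 2: Uniform estimates.** Fix $T<T_*$. For $t\le T$ and large $j$, the fronts $\partial E^j_t$ lie in one compact subset of $\mathbb C\setminus\mathcal C$. By Lemma 4.2 they satisfy (T) for a fixed multiple of $X$. Theorem 1.2 then shows that $E^j$ exists on $[s,T]$.

If $D$ is admissible, then $D_s\subset E^j_s$ for large $j$, and so $D_t\subset E^j_t$. By Lemma 4.1 i), each compact subset of $\Omega_t$ therefore lies in $E^j_t$ for large $j$. In particular, $\operatorname{dist}(\partial E^j_{s'},E^j_s)$ is bounded below independently of large $j$.

**Step 3: Passage to the limit.** By Propositions 3.1 and 2.4, the graph functions of $\partial E^j_t$ are bounded in every $C^N$, locally uniformly for $t\in(s',T]$. A subsequence converges to a classical solution of (2.6). By Step 2, the limit describes $\partial\Omega_t$. ∎

### 4.4 Proof of Theorem 1.3 i), ii) and of Theorem 1.4

Let $\rho(t)=\sup_{\Omega_t}|x|$. We compare with the discs (1.2) from outside and from inside. This shows that $\rho$ is continuous on $[0,T_*)$, that $\rho(t)\to\infty$ as $t\uparrow T_*$, and that $T_*<\infty$ exactly when $m>2$. By Lemma 4.2 i),

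$$B_{\rho(t)-2R_0}\subset\Omega_t\subset B_{\rho(t)}.$$

This proves Theorem 1.3 i). If $T_1<s'<T_*$, then $\rho(s')>5R_0$, so there is $s$ with $3R_0<\rho(s)<\rho(s')-2R_0$. Proposition 4.3 applies to this pair and proves Theorem 1.3 ii).

In case i) of Theorem 1.4 we have (4.1). It also holds in case ii). Indeed, within distance $r$ of each boundary point, $\Omega_0$ contains a closed disc of radius $cr$, and by (1.2) this disc covers the point within time $Cr^{1-m/2}$. In both cases $\mathcal C=\overline{\Omega_0}\subset\Omega_s$ for every $s>0$, and $\overline{\Omega_s}\subset\Omega_{2s}$ by Lemma 4.1 iv). We conclude by Proposition 4.3.

In case iii), let $\Omega_0$ be star-shaped with respect to $B_r$. A dilation by $\lambda<1$ multiplies the left side of (1.3) by $\lambda$ and the right side by $\lambda^{m/2}\ge\lambda$. So such dilations about points of $B_r$ preserve admissibility, and $\Omega_t$ remains star-shaped with respect to $B_r$. Thus $x\cdot\nu\ge r$ while the solution is classical, and Theorem 1.2 applies with $X=x/r$. ∎

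## 5. Asymptotic behavior

We prove Theorem 1.3 iii) and iv). We use the polar chart $\Phi=e^{h+i\xi}$ and write $f=s+g$, where $s(t)$ is the mean of $f$. By scaling, $F[s+g]=e^{(m/2-1)s}F[g]$. By Lemma 4.2 ii), late fronts are polar graphs with

$$|g|+|g_\xi|\le Ce^{-s}. \tag{5.1}$$

**Step 1: Uniform smoothness.** Let $\delta>0$ be small. Suppose that $|g_\xi|\le\delta$ while $s$ increases by $30\delta$. We claim that at the end of this period

$$\|g\|_{C^N}\le C(N,\delta)\qquad\text{for all }N. \tag{5.2}$$

By scaling, we may assume that $s$ runs from $0$ to $30\delta$. Then (T) holds with $X=Cx$. Since $|g|\le\pi\delta$, the fronts with $s=0,10\delta,20\delta,30\delta$ are separated by annuli of width $c\delta$. By comparison with discs, each annulus takes time at least $c\delta$ to cross. Propositions 3.1 and 2.4 now give (5.2). By (5.1), this bound holds at all late times.

**Step 2: Linearization at the disc.** In this chart $\sigma=e^{-f}\sqrt{1+f_\xi^2}$. On the unit circle $P=1/(2\pi|x-y|^2)$, so $\mathcal R(w\nu)=\frac12(1-\Lambda)w$. Hence

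$$F[0]=k_0^m,\qquad F'[0]=-k_0^m\Big(1+\frac m2(\Lambda-1)\Big).$$

We claim that, if $\varepsilon=\|g\|_{C^2}$ is small,

$$\|F[g]-F[0]-F'[0]g\|_\infty\le C\varepsilon^{1+\gamma}. \tag{5.3}$$

We compare $F'[\theta g]g$ with $F'[0]g$ for $0\le\theta\le1$. The function $K$, the function $\sigma$ and its derivatives change by $O(\varepsilon)$, so only the integral (2.4) needs attention. By (2.2), the part $|\xi-\xi_0|<r$ of this integral is $O(r^\gamma\varepsilon)$ for both fronts.

The perturbed domain lies between the discs $B_{1\pm C\varepsilon}$. By monotonicity and (6.1), its Green function differs from that of $B_1$ by at most $C\varepsilon^{1/2}r^{-2}$ at points at distance $\gtrsim r$ from each other. We move both boundary points inward by $\varepsilon^{1/4}$ and use (6.2). This shows that the two kernels $P$ differ by at most $Cr^{-3}\varepsilon^{\alpha/4}$ for $|\xi-\xi_0|\ge r\gg\varepsilon^{1/4}$. The choice $r=\varepsilon^{\alpha/20}$ proves (5.3).

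We now use $s$ as the time variable. Then $1+\partial_sg$ equals $F[g]$ divided by its mean. By (5.2), (5.3) and interpolation,

$$\partial_sg+\Big(1+\frac m2(\Lambda-1)\Big)g=\mathcal N,\qquad\|\mathcal N\|_{L^2}\le C\|g\|_{L^2}^{1+\gamma}. \tag{5.4}$$

The first harmonic has linear decay rate $1$, and the second has rate $\lambda=1+m/2$.

**Step 3: Choice of the center.** By (5.1) and (5.4), the first harmonic of $e^sg$ converges. The radial function is $r=e^f=e^s+e^sg+O(e^{-s})$. By (5.1), moving the origin to $x_*$ changes $r$ by $-x_*\cdot e^{i\xi}+O(e^{-s})$. We choose $x_*$ so that the limiting first harmonic vanishes. Steps 1 and 2 remain valid with the new origin.

**Step 4: The expansion.** Decrease $\gamma$ so that no power of $1+\gamma$ equals $\lambda$. Suppose that $\|g\|_{L^2}\le Ce^{-\mu s}$, where $\mu\ge1$ is a power of $1+\gamma$, and let $\mu'=(1+\gamma)\mu$. Integrating (5.4) from infinity bounds the first harmonic by $Ce^{-\mu's}$. Integrating forward bounds the rest by $Ce^{-\min\{\mu',\lambda\}s}$. Starting from $\mu=1$, we reach $\|g\|_{L^2}\le Ce^{-\lambda s}$ in finitely many steps.

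One more application of (5.4) gives $A\in\mathbb C$ and $\delta>0$ with

$$g=e^{-\lambda s}\operatorname{Re}(Ae^{2i\xi})+O(e^{-(\lambda+2\delta)s})\quad\text{in }L^2.$$

By (5.2), the error is $O(e^{-(\lambda+\delta)s})$ in every $C^N$. This is (1.4) with $\bar R=e^s$ in place of $R$.

Since $F'[0]g$ has mean zero,

$$\frac{dt}{d\bar R}=k_0^{-m}\bar R^{-m/2}+O(\bar R^{-1-m-\delta}).$$

Hence $t=\mathcal T(\bar R)+O(\bar R^{-m-\delta})$ for a suitable primitive $\mathcal T$ of $k_0^{-m}R^{-m/2}$. The function $R=\mathcal T^{-1}(t)$ solves (1.2), and $R-\bar R=O(\bar R^{-m/2-\delta})$. This proves iii).

**Step 5: Optimality.** Take $f_0=\varepsilon\cos2\xi$, which bounds a smooth convex domain for small $\varepsilon$. By symmetry, $g$ has no odd harmonics. Corollary 2.5 and (2.9) bound all derivatives, uniformly in $\varepsilon$, until $s=30\delta$ for some fixed $\delta>0$. After that, (5.2) holds as long as $|g_\xi|\le\delta$.

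A continuity argument based on (5.4) and interpolation now gives $\|g\|_{L^2}\le C\varepsilon e^{-\lambda s}$ for all $s\ge0$. Integrating the equation for the second harmonic yields $A=\varepsilon+O(\varepsilon^{1+\gamma})\ne0$. ∎

## 6. Appendix

### 6.1 Potential theory of the half-Laplacian

Here *harmonic* refers to $(-\Delta)^{1/2}$. Green functions increase with the domain and are at most $1/(2\pi|z-y|)$. Riesz's formula is

$$G_{B_R}(z,y)=\frac1{\pi^2|z-y|}\arctan\frac{\sqrt{(R^2-|z|^2)(R^2-|y|^2)}}{R\,|z-y|}. \tag{6.1}$$

For a half-plane, the argument of the arctangent is $2\sqrt{d(z)d(y)}/|z-y|$. We quote three further results.

**(A1) Boundary regularity** [24, Theorem 1.2 and Section 2], [1, Theorem 1.4]. Let $(-\Delta)^{1/2}v$ equal a constant $c$ in $\Omega\cap B_1$, with $v=0$ in $B_1\setminus\Omega$. If $\Omega$ is $C^{1,\alpha}$ in $B_1$, then

$$\|v/\sqrt d\|_{C^\alpha(\overline\Omega\cap B_{1/2})}\le C\Big(|c|+\|v\|_{L^\infty(B_1)}+\int_{\mathbb R^2}\frac{|v(y)|\,dy}{(1+|y|)^3}\Big).$$

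If $\Omega$ is smooth in $B_1$, the same bound holds near $\Gamma$ in every $C^N$. The constants depend on the corresponding norms of the boundary. The form with a tail integral follows from the cited ones by a cutoff. In a bounded $C^{1,\alpha}$ domain, $u\approx\sqrt d$.

**(A2) Boundary Harnack principle and gradient bound** [6], [7]. Let $\Omega$ be a bounded Lipschitz domain. Let $x\in\Gamma$, and let $z_r\in\Omega$ satisfy $d(z_r)\approx|z_r-x|\approx r$. Let $v_1,v_2\ge0$ on $\mathbb R^2$ be positive and harmonic in $\Omega\cap B_{2r}(x)$, and let them vanish continuously on $B_{2r}(x)\setminus\Omega$. For small $r$ and $z,z'\in\Omega\cap B_r(x)$,

$$v_1(z)\le C\Big(\frac{|z-x|}r\Big)^\gamma v_1(z_r),\qquad\Big|\frac{v_1(z)v_2(z')}{v_2(z)v_1(z')}-1\Big|\le C\Big(\frac{|z-z'|}r\Big)^\gamma.$$

If $v\ge0$ on $\mathbb R^2$ is harmonic in $\Omega$, then $|\nabla v|\le Cv/d$.

These estimates also apply to $u$. Indeed, let $v_N$ be harmonic in $\Omega$ and equal to $N\mathbf 1_{\{|y|>N\}}$ outside. Then $(-\Delta)^{1/2}(v_N\mathbf 1_\Omega)\to1$ uniformly in $\Omega$, so $v_N/u\to1$ uniformly.

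**(A3) Green function estimate** [18]. In a bounded Lipschitz domain,

$$G(z,y)\approx\frac{u(z)u(y)}{u(a)^2|z-y|},$$

where $a\in\Omega$ is any point with $|a-z|\lesssim d(a)\approx\max\{d(z),d(y),|z-y|\}$. In [18] a truncated Green function stands in place of $u$; the two are comparable by (A2).

The constants in (A2) and (A3) depend only on the diameter and the Lipschitz character of $\Omega$.

### 6.2 Proof of Lemma 2.1

For a disc, use (6.1). In general, (A1) and (A3) give $G(w,y)\le C\sqrt{d(y)}\,|w-y|^{-3/2}$. Let $r=|z-y|$. We apply (A1) and interior estimates at scale $r$ to $G(\cdot,y)/\sqrt{d(y)}$, and use symmetry. This gives $\widetilde G(z,y)\le Cr^{-2}$ and

$$|\widetilde G(z',y')-\widetilde G(z,y)|\le Cr^{-2-\alpha}\big(|z-z'|+|y-y'|\big)^\alpha\quad\text{if }|z-z'|+|y-y'|\le r/8. \tag{6.2}$$

Since $u/\sqrt d$ is Hölder continuous and bounded below, it suffices to show that $r^2\widetilde G(z,y)=2\pi^{-2}+O(r^\gamma)$ for $y\in\Gamma$ and small $r$.

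Put $y$ at the origin, dilate by $1/r$, and let $N=r^{-\alpha/4}$. In $B_N$, the domain lies between two translates of the tangent half-plane $H$ by $O(r^{\alpha/2})$. By the maximum principle, intersecting a domain with $B_N$ changes its Green function on $B_2\times B_2$ by at most $C/N$. Hence $|G-G_H|\le Cr^{\alpha/4}$ at pairs of points of $B_2$ at unit distance.

Translate $z$ and $y$ by $-r^{\alpha/8}\nu(y)$. At the translated points, the half-plane formula gives $\widetilde G=2\pi^{-2}+O(r^{\alpha/8})$. We return to $(z,y)$ by (6.2). ∎

### 6.3 Proof of Lemma 2.2

Denote the family by $\Omega_\varepsilon$, and let $g=G_{\Omega_0}(z,\cdot)$. The symmetry of $(-\Delta)^{1/2}$ gives

$$u_\varepsilon(z)-u_0(z)=-\int_{\Omega_\varepsilon\setminus\Omega_0}u_\varepsilon\,(-\Delta)^{1/2}g+\int_{\Omega_0\setminus\Omega_\varepsilon}g\,\big((-\Delta)^{1/2}u_\varepsilon-1\big).$$

Suppose that a function vanishes outside a smooth domain and equals $k\sqrt d$ near the boundary, with $k$ smooth. At distance $s$ outside, its half-Laplacian is

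$$-\frac k\pi\int_0^\infty\frac{\sqrt t\,dt}{(t+s)^2}+o(s^{-1/2})=-\frac{k+o(1)}{2\sqrt s}.$$

By (A1) and compactness, $u_\varepsilon/\sqrt{d_\varepsilon}$ converges smoothly near the boundary as $\varepsilon\to0$. The strips above have width $|\varepsilon Y\cdot\nu|+o(\varepsilon)$, and $\int_0^h\sqrt{h-s}\,\frac{ds}{2\sqrt s}=\frac\pi4h$. This proves the first formula in (2.3). Taking $g=u_0$ proves the second.

Applying (2.3) to the similarity field $Z(y)=\omega y+b$ gives

$$\int_\Gamma P(z,y)\,Z\cdot\nu\,dy=\operatorname{Re}\omega-Z(z)\cdot\nabla\log u(z). \tag{6.3}$$

Now let $z_\varepsilon=x_\varepsilon-\delta\nu_\varepsilon$. Since $\dot\nu$ is tangential, $\dot\nu\cdot\nabla\log u(z_\varepsilon)$ stays bounded as $\delta\to0$. By (2.3) and by (6.3) with $Z=Y(x)$,

$$\frac d{d\varepsilon}\log\frac{u_\varepsilon(z_\varepsilon)}{\sqrt\delta}=\int_\Gamma P(z_\varepsilon,y)\,(Y(y)-Y(x))\cdot\nu(y)\,dy+O(\delta).$$

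In terms of the arc length $s$ from $x$, the factor multiplying $P$ is $cs+O(s^2)$. By (2.2), $P$ is an even function of $s$ plus $O(|s|^{\gamma-2})$, uniformly in $\delta$. So the integral converges boundedly to $\mathcal RY(x)$, which is continuous in $\varepsilon$. Integrating in $\varepsilon$ and letting $\delta\to0$ proves (2.4). ∎

### 6.4 Proof of Lemma 3.2

For $x\in\Gamma$ put $z_r=x-\min\{r,r_1\}X(x)/|X(x)|$, with $r_1$ small and fixed, and let $\ell(x,r)=u(z_r)$. For $r\le2\operatorname{diam}\Omega$ we have $cr\le\ell(x,r)\le C$. By the gradient bound in (A2), $\ell(x,r)\approx\ell(x',r')$ whenever $|x-x'|\lesssim r\approx r'$. From (A3),

$$P(z_r,y)\approx\frac{K(y)^2}{\varrho\,\ell(x,\varrho)^2},\qquad\varrho=r+|x-y|,\quad0\le r\le r_1. \tag{6.4}$$

This gives the pointwise bounds in (3.1).

**Step 1: Upper bounds.** We have $W=\sup_v(\int v)^2/\|v\|^2_{\dot H^{1/2}}$, the supremum being over $v\in C_c^\infty(\Omega)$. Hence a $(1+C\varepsilon)$-bi-Lipschitz map changes $W$ by $O(\varepsilon)$. Apply this to the flow of a smooth extension of $X$. By (2.3) and (T), we get $\int K^2\le C$.

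Next apply (6.3) at $z_r$ with $Z(y)=X(x)+X'(x)(y-x)$. Since $Z\cdot\nu\ge1-C|y-x|^2$ and $|\nabla\log u(z_r)|\le C/r$,

$$\int P(z_r,y)\,dy\le\frac Cr+C\int P(z_r,y)|y-x|^2dy.$$

The part of the last integral over a small fixed ball about $x$ is absorbed on the left. The rest is at most $C\int K^2$. Thus $\int P(z_r,y)\,dy\le C/r$. By (6.4), this gives the first bound in (3.2), and the second follows by dyadic summation. It also gives the upper half of the Rellich-type estimate

$$\int_{\Gamma\cap B_r(x)}K^2\approx\ell(x,r)^2. \tag{6.5}$$

**Step 2: Lower bounds.** By (A2), there is a fixed $\lambda\in(0,1)$ with $\ell(x,\lambda r)\le\ell(x,r)/2$ for small $r$. So $|\nabla\log u(z)|\ge c/r$ at some point $z$ between $z_{\lambda r}$ and $z_r$. By (6.3) with constant $Z$, we get $\int P(z,y)\,dy\ge c/r$.

By Step 1, the region $|y-x|>Nr$ contributes at most $C/(Nr)$. For a large fixed $N$, the remaining region and (6.4) give the lower half of (6.5) at radius $Nr$.

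In particular $\int K^2\ge c$. Applying (6.5) at a point of $\Gamma$ at distance $2r$ from $x$ gives $\int_{|y-x|>r}P(x,y)\,dy\ge c/r$. If $K\approx1$, then (6.5) gives $\ell(x,r)^2\approx r$, and so $P(x,y)\approx|x-y|^{-2}$.

**Step 3: Cancellation.** For $r>r_1$, estimate (3.3) follows from (3.2). Let $r\le r_1$ and $Z=\omega(y-x)$. By (6.3), $|\int P(z_r,y)Z\cdot\nu\,dy|\le C|\omega|$. By Step 1, the region $|y-x|<r$ contributes $O(|\omega|)$.

For $|y-x|>r$, apply (A2) to $u$ and $G(\cdot,y')$ and let $y'\to y$. Together with (6.4), this gives

$$|P(z_r,y)-P(x,y)|\le C\Big(\frac r{|x-y|}\Big)^\gamma P(x,y).$$

By (3.2), replacing $P(z_r,y)$ by $P(x,y)$ therefore costs at most $C|\omega|\sum_{k\ge0}2^{-k\gamma}$. This proves (3.3). ∎

## References

[1] N. Abatangelo and X. Ros-Oton. *Obstacle problems for integro-differential operators: higher regularity of free boundaries.* Adv. Math. 360, 2020.

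[2] F. Abedin and R. W. Schwab. *Regularity for a special case of two-phase Hele-Shaw flow via parabolic integro-differential equations.* J. Funct. Anal. 285, 2023.

[3] M. Bach, S. A. Nazarov and W. L. Wendland. *Stable propagation of a mode-1 planar crack in an isotropic elastic space. Comparison of the Irwin and the Griffith approaches.* In: Problemi attuali dell'analisi e della fisica matematica, 167–189, 2000.

[4] A. Baernstein II. *Symmetrization in Analysis.* Cambridge University Press, 2019.

[5] G. Bellettini and M. Paolini. *Some results on minimal barriers in the sense of De Giorgi applied to driven motion by mean curvature.* Rend. Accad. Naz. Sci. XL Mem. Mat. Appl. 19, 1995.

[6] K. Bogdan. *The boundary Harnack principle for the fractional Laplacian.* Studia Math. 123, 43–80, 1997.

[7] K. Bogdan, T. Kulczycki and A. Nowak. *Gradient estimates for harmonic and q-harmonic functions of symmetric stable processes.* Illinois J. Math. 46, 2002.

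[8] A. F. Bower and M. Ortiz. *Solution of three-dimensional crack problems by a finite perturbation method.* J. Mech. Phys. Solids 38, 1990.

[9] L. A. Caffarelli. *A Harnack inequality approach to the regularity of free boundaries. Part I.* Rev. Mat. Iberoamericana 3, 1987.

[10] K. Chen, R. Hu and Q.-H. Nguyen. *Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics.* arXiv preprint, 2026.

[11] S. Choi, D. Jerison and I. Kim. *Regularity for the one-phase Hele-Shaw problem from a Lipschitz initial surface.* Amer. J. Math. 129, 2007.

[12] B. Chow and R. Gulliver. *Aleksandrov reflection and geometric evolution of hypersurfaces.* Comm. Anal. Geom. 9, 2001.

[13] P. Constantin and V. Vicol. *Nonlinear maximum principles for dissipative linear nonlocal operators and applications.* Geom. Funct. Anal. 22, 2012.

[14] D. De Silva and O. Savin. *Regularity of Lipschitz free boundaries for the thin one-phase problem.* J. Eur. Math. Soc. 17, 2015.

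[15] S. M. Djitte and F. Sueur. *A few representation formulas for solutions of fractional Laplace equations.* arXiv:2309.09114.

[16] H. Gao and J. R. Rice. *Somewhat circular tensile cracks.* Int. J. Fract. 33, 1987.

[17] R. V. Goldstein and V. M. Entov. *Qualitative Methods in Continuum Mechanics.* Longman, 1994.

[18] T. Jakubowski. *The estimates for the Green function in Lipschitz domains for the symmetric stable processes.* Probab. Math. Statist. 22, 2002.

[19] V. Lazarus. *Brittle fracture and fatigue propagation paths of 3D plane cracks under uniform remote tensile loading.* Int. J. Fract. 122, 2003.

[20] V. Lazarus. *Perturbation approaches of a planar crack in linear elastic fracture mechanics: a review.* J. Mech. Phys. Solids 59, 2011.

[21] P. Paris and F. Erdogan. *A critical analysis of crack propagation laws.* J. Basic Eng. 85, 1963.

[22] Ch. Pommerenke. *Univalent Functions.* Vandenhoeck & Ruprecht, 1975.

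[23] J. R. Rice. *First-order variation in elastic fields due to variation in location of a planar crack front.* J. Appl. Mech. 52, 1985; and *Weight function theory for three-dimensional elastic crack analysis.* ASTM STP 1020, 1989.

[24] X. Ros-Oton and J. Serra. *Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains.* Ann. Mat. Pura Appl. 196, 2017.

[25] L. Silvestre. *On the differentiability of the solution to the Hamilton–Jacobi equation with critical fractional diffusion.* Adv. Math. 226, 2011.

[26] H. Wang and Z. Zhang. *A frequency localized maximum principle applied to the 2D quasi-geostrophic equation.* Comm. Math. Phys. 301, 2011.
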